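\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Ped}{{\mathrm{Ped}}}
\newcommand{\Tl}{T_{\mathrm{lsc}}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\Cs}{{$C^*$-al\-ge\-bra}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Traces and invariant Radon measures\\ in the absence of compactness}
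\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent R\o rdam determined when an exact \Cs{} with compact primitive ideal space has a non-zero densely defined lower semi-continuous trace, and left the non-compact case open. We give a Tarski type criterion that applies to all \Cs s and to traces invariant under any group, and we show that no Borel criterion exists, even for AF-algebras. Our main theorem carries these phenomena into smooth dynamics: on every connected non-compact manifold of dimension at least three, the cone of traces of an arbitrary AF-algebra is the cone of invariant Radon measures of a smooth flow. In particular, each such manifold, for example $\R^3$, has a diffeomorphism that preserves no non-zero Radon measure, and the diffeomorphisms that do preserve one form a complete analytic set.
\end{abstract}

\section{Introduction}

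\noindent By the theorem of Krylov and Bogolyubov, every homeomorphism of a non-empty compact Hausdorff space preserves a probability measure. On a locally compact space one should allow infinite Radon measures, and then exceptions are not easy to find: a relatively compact orbit produces an invariant Radon measure, and so does an orbit that goes to infinity in both directions. We shall determine what is left of this theorem, and of its non-commutative versions, when no compactness is assumed.

The known existence theorems retain some compactness. Building on Rosenblatt, \cite{Ros}, Kellerhals, Monod and R\o rdam showed in \cite{KMR} that a group is supramenable precisely if all its \emph{co-compact} actions have a non-zero invariant Radon measure. Stationary Radon measures for co-compact actions were obtained in \cite{AHPTZ}. Monod's fixed-point property for cones, \cite{Mon}, concerns actions of cobounded type, and R\o rdam used it in \cite{Ror} to produce invariant traces on $G$-compact \Cs s. He also proved that an exact \Cs{} with compact primitive ideal space has a non-zero densely defined lower semi-continuous trace unless its stabilization contains a full properly infinite projection, \cite[Theorem 2.15]{Ror}, and he noted that the non-compact case was unresolved.

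Without compactness there is a further obstruction. Every compact set, or every projection, may be infinitesimal compared to another one, cf.\ \cite[Proposition 2.16]{Ror}. In this way Matui and R\o rdam, \cite{MR}, obtained actions with no non-zero invariant Radon measure on totally disconnected spaces.

We answer R\o rdam's question in Sections~\ref{sec:tarski} and~\ref{sec:AF}. In Section~\ref{sec:tarski} we give a necessary and sufficient condition for the existence of an invariant densely defined lower semi-continuous trace, with no assumption on the \Cs{} or on the group. In the $\sigma$-unital case it says that such a trace exists unless \emph{every strictly positive element is paradoxical}. This is a Hahn--Banach argument in the tradition of Tarski, and it is close to results of Cuntz and Pedersen, \cite{CP}, and Robert, \cite{Rob}. One would prefer a condition that can be checked on a countable dense set, as is the case for the two obstructions above. We show in Section~\ref{sec:AF} that there is none: among the quotients of a single AF-algebra, those with a trace form a complete analytic, and hence non-Borel, set.

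The main result, Theorem~\ref{thm:main}, says that smoothness and Euclidean topology impose no restrictions. \emph{Let $M$ be a connected non-compact manifold of dimension at least three, and let $\cA$ be any AF-algebra. Then $M$ carries a smooth flow whose cone of invariant Radon measures is isomorphic to the cone of densely defined lower semi-continuous traces on $\cA$.} The cone can thus be zero, or have any metrizable Choquet simplex as a base. It follows that in dimension at least three, the Radon version of the Krylov--Bogolyubov theorem holds on a connected manifold if and only if the manifold is compact. The construction also shows that the diffeomorphisms of $M$ which preserve a non-zero Radon measure form a complete analytic set.

The proof occupies the last two sections. In Section~\ref{sec:flow} we turn a Bratteli diagram into a flow on a locally finite union of boxes and bands. This is a smooth form of cutting and stacking; compare the models in \cite{HPS,Dan,LT}, and Downarowicz's realization of simplices by subshifts, \cite{Dow}. We then make the flow into a plug by the mirror construction of Wilson, \cite{Wil}, and Schweitzer, \cite{Sch}. A compact plug that traps an orbit must contain an invariant probability measure. The new ingredient is a \emph{non-compact} plug that traps an open set of orbits, lets none of them go to infinity, and carries no invariant Radon measure. In Section~\ref{sec:manifolds} we insert infinitely many of these to remove all measures outside a prescribed invariant set.

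The closest earlier examples on manifolds that we know are the flows without minimal sets of Inaba, \cite{Ina}, and Beniere and Meigniez, \cite{BM}. Absence of invariant Radon measures implies absence of minimal sets, see Corollary~\ref{cor:KB}. We do not settle the case of general surfaces, and we do not address the questions in \cite{Mon,Ror} that compare supramenability with the fixed-point property for cones.

\section{Invariant traces and paradoxical elements}
\label{sec:tarski}

\noindent As in \cite{Ror}, we write $\Ped(\cA)$ for the smallest dense ideal of a \Cs{} $\cA$, and $\Tl(\cA)$ for the cone of positive traces on $\Ped(\cA)$, with the topology of pointwise convergence. Each such trace extends uniquely to a lower semi-continuous trace $\cA^+\to[0,\infty]$, and this identifies $\Tl(\cA)$ with the cone of densely defined lower semi-continuous traces, see \cite[Section 2]{Ror}.

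Let $\alpha$ be an action of a discrete group $G$ on $\cA$. The following is the finite version of a relation studied in \cite{CP}.

\begin{definition}
For $a,b\in\cA^+$, write $a\sim_G b$ if there are finitely many $x_i\in\cA$ and $t_i\in G$ with
$$a=\sum_i x_i^*x_i,\qquad b=\sum_i\alpha_{t_i}(x_ix_i^*).$$
Write $a\preceq_G b$ if $a\sim_G c\le b$, for some $c\in\cA^+$.

An element $h\in\cA^+$ is \emph{paradoxical} if there are sequences $x_i\in\cA$ and $t_i\in G$ such that $2h=\sum_i x_i^*x_i$ and $\sum_i\alpha_{t_i}(x_ix_i^*)\le h$, both sums being norm convergent. A non-empty subset of $\cA^+$ is \emph{$G$-full} if it lies in no proper invariant closed ideal.
\end{definition}

\begin{lemma}\label{lm:preorder}
The relation $\preceq_G$ is a preorder, compatible with sums and with positive scalars. If $S\subseteq\cA^+$ is convex and $G$-full, then each $a\in\Ped(\cA)^+$ satisfies $a\preceq_G\lambda m$, for some $\lambda>0$ and $m\in S$.
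\end{lemma}

\begin{proof}
We use Pedersen's Riesz decomposition, \cite[Proposition 1.4.10]{Ped}: if $\sum_iu_i^*u_i=\sum_jy_j^*y_j$ are finite sums, then there are $z_{ij}\in\cA$ with
$$u_iu_i^*=\sum_jz_{ij}^*z_{ij},\qquad y_jy_j^*=\sum_iz_{ij}z_{ij}^*.$$
Let $(x_i,s_i)$ witness $a\sim_Gb$, and let $(y_j,t_j)$ witness $b\sim_Gc$. Take $u_i=\alpha_{s_i}(x_i^*)$. Then the pairs $(\alpha_{s_i}^{-1}(z_{ij}),t_js_i)$ witness $a\sim_Gc$. Taking instead $u_i=b_i^{1/2}$, we see that $b_1+b_2\sim_Gc$ implies $c=c_1+c_2$ with $b_i\sim_Gc_i$. These two facts make $\preceq_G$ transitive. The rest of the first claim is clear.

The elements $a\in\cA^+$ with $a\preceq_G\lambda m$, for some $\lambda>0$ and $m\in S$, form an invariant hereditary cone containing $S$. It is closed under $a\mapsto x^*ax$, for $x$ in the unitization, because $x^*ax\sim_G a^{1/2}xx^*a^{1/2}\le\|x\|^2a$. By \cite[Lemma 2.3]{Ror} it is the positive part of an ideal. This ideal is dense, so it contains $\Ped(\cA)$.
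\end{proof}

\begin{theorem}\label{thm:tarski}
The following are equivalent for each action of a group $G$ on a \Cs{} $\cA$:
\begin{enumerate}
\item There is no non-zero invariant trace in $\Tl(\cA)$.
\item For each convex $G$-full set $S\subseteq\cA^+$ and each $a\in\Ped(\cA)^+$ there is $m\in S$ with $a\preceq_Gm$.
\end{enumerate}
If $\cA$ is $\sigma$-unital, then they are also equivalent to:
\begin{itemize}
\item[\rm(iii)] Every strictly positive element of $\cA$ is paradoxical.
\end{itemize}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i). Let $\tau\in\Tl(\cA)$ be invariant, and take $S=\{m\in\Ped(\cA)^+:\tau(m)\le1\}$. By (ii), $\tau\le1$ on all of $\Ped(\cA)^+$, so $\tau=0$.

(i) $\Rightarrow$ (ii). For $a\in\Ped(\cA)^+$, set
$$q(a)=\inf\{\lambda>0:a\preceq_G\lambda m\text{ for some }m\in S\}.$$
It suffices to show that $q=0$. By Lemma~\ref{lm:preorder}, $q$ is finite, subadditive, positively homogeneous, and monotone for $\preceq_G$. If $a+c\preceq_Gb+c$, with $a,b,c\in\Ped(\cA)^+$, then by induction $ka+c\preceq_Gkb+c$, for all $k\ge1$. Hence $kq(a)\le kq(b)+q(c)$, and so $q(a)\le q(b)$.

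Define a sublinear functional on the self-adjoint part of $\Ped(\cA)$ by
$$p(x)=\inf\{q(b): b,c,d\in\Ped(\cA)^+,\ c\sim_Gd,\ x+c\le b+d\}.$$
The previous paragraph shows that $p=q$ on $\Ped(\cA)^+$. Moreover, $p(x)=0$ when $x\le0$, and $p(c-d)=p(d-c)=0$ when $c\sim_Gd$. Every linear functional below $p$ is therefore an invariant positive trace, and is zero by (i). The Hahn--Banach theorem now gives $p=0$.

(ii) $\Rightarrow$ (iii). Let $h$ be strictly positive. By functional calculus, $2h=\sum_{k\ge1}a_k$ with $a_k\in\Ped(\cA)^+$. Applying (ii) to $S=\{h\}$ and $2^ka_k$ we get $a_k\sim_Gc_k\le2^{-k}h$. Now sum over $k$.

(iii) $\Rightarrow$ (i). Let $\tau\in\Tl(\cA)$ be invariant, let $h_0$ be strictly positive, and put $a_k=(h_0-1/k)_+$. Then $h=\sum_k2^{-k}(1+\tau(a_k))^{-1}a_k$ is strictly positive, and $\tau(h)\le1$ by lower semi-continuity. As $h$ is paradoxical, $2\tau(h)\le\tau(h)$. Thus $\tau(h)=0$, and $\tau=0$ by Lemma~\ref{lm:preorder}.
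\end{proof}

\noindent Condition (iii) asks for an exact inequality for each strictly positive element. The next section shows that a quantifier of this kind cannot be avoided.

\section{Traces on AF-algebras}
\label{sec:AF}

\noindent By a \emph{diagram} $D$ we mean a Bratteli diagram with a non-empty vertex set $V=\bigsqcup_{k\ge0}V_k$. Each level $V_k$ is finite, each edge $e$ goes from a vertex $s(e)\in V_k$ to a vertex $r(e)\in V_{k+1}$, and each vertex emits a finite non-zero number of edges. A vertex need not receive any edges. Let $T(D)$ be the cone of functions $h\colon V\to[0,\infty)$ satisfying
\begin{equation}\label{eq:harmonic}
h(v)=\sum_{s(e)=v}h(r(e)),\qquad v\in V,
\end{equation}
with the topology of pointwise convergence.

AF-algebras are here assumed to be separable and non-zero. Each of them is described by a diagram, and each diagram occurs. If $\cA$ has diagram $D$, then evaluation at the minimal projections of the finite dimensional subalgebras is an isomorphism $\Tl(\cA)\cong T(D)$, by which we mean an additive homeomorphism of cones.

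Let $\Omega=\{0,1\}^\N$, and let $W\subseteq\Omega$ be the set of sequences with infinitely many ones. We define a diagram $D_\Omega$. Its $k$th level consists of the words $u\in\{0,1\}^k$ and of symbols $b_{0,k},b_{1,k},\dots,b_{k,k}$. The edges from level $k$ to level $k+1$ are as follows:
\begin{itemize}
\item one edge from $u$ to each of $u0$ and $u1$;
\item one edge from $b_{i,k}$ to $b_{i,k+1}$;
\item for $i\ge1$, two edges from $b_{i,k}$ to $b_{i-1,k+1}$, and two edges from $b_{i,k}$ to each word of length $k+1$ with fewer than $i$ ones.
\end{itemize}
For a closed set $F\subseteq\Omega$, let $D_F$ be obtained by deleting all words that are not initial segments of elements of $F$. Successors of deleted vertices are deleted, and each remaining vertex still emits an edge. So if $\cA_\Omega$ is an AF-algebra with diagram $D_\Omega$, then $D_F$ is the diagram of a quotient $\cA_F$ of $\cA_\Omega$. Note that $D_\emptyset$ consists of the vertices $b_{i,k}$ only.

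\begin{lemma}\label{lm:DF}
$T(D_F)\ne\{0\}$ if and only if $F\cap W\ne\emptyset$.
\end{lemma}

\begin{proof}
On the words, a solution $h$ of \eqref{eq:harmonic} is the same as a finite measure $\nu$ on $F$. Let $E_{i,k}$ be the set of sequences with fewer than $i$ ones among their first $k$ digits, and put $h_{i,k}=h(b_{i,k})$. The remaining equations are $h_{0,k}=h_{0,k+1}$ and
\begin{equation}\label{eq:b}
h_{i,k}=h_{i,k+1}+2h_{i-1,k+1}+2\nu(E_{i,k+1}),\qquad 1\le i\le k.
\end{equation}
Summing over $k$ shows that $h_{i-1,k}\to0$ and $\nu(E_{i,k})\to0$, as $k\to\infty$, for each $i\ge1$. In particular, $\nu$ is concentrated on $W$. If $F\cap W=\emptyset$, then $\nu=0$, and by induction on $i$ each sequence $(h_{i,k})_k$ is constant, and hence zero.

If $z\in F\cap W$, take $\nu=\delta_z$ and $h_{0,k}=0$, and define recursively
$$h_{i,k}=2\sum_{l>k}\big(h_{i-1,l}+\nu(E_{i,l})\big).$$
For each $i$ the terms vanish for large $l$, so this is a solution of \eqref{eq:b}.
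\end{proof}

\noindent An analytic subset of a Polish space is \emph{complete analytic} if every analytic subset of $\N^\N$ is its preimage under a continuous map. Such a set is not Borel. Let $K(\Omega)$ be the space of closed subsets of $\Omega$ with the Vietoris topology. By a theorem of Hurewicz, $\{F\in K(\Omega):F\cap W\ne\emptyset\}$ is complete analytic, see \cite[Section 27]{Kec}. Lemma~\ref{lm:DF} therefore gives:

\begin{theorem}\label{thm:AF}
The set $\{F\in K(\Omega):\Tl(\cA_F)\ne\{0\}\}$ is complete analytic.
\end{theorem}

\noindent Each finite part of $D_F$ is a locally constant function of $F$. Hence no Borel condition on Bratteli diagrams is equivalent to the existence of a non-zero densely defined lower semi-continuous trace.

\begin{example}
Let $F$ consist of the zero sequence and the sequences $0^k1^k000\cdots$, $k\ge1$. Then $\Tl(\cA_F)=\{0\}$. Each projection $q\in\cA_F$ belongs, for some $m$, to the ideal given by the words and the vertices $b_{i,k}$ with $i\le m$. The second half of the proof of Lemma~\ref{lm:DF}, applied to some $z\in F$ with at least $m$ ones, gives a densely defined trace on this ideal. It takes the value $1$ on the projection $p$ of the empty word. So $p$ is not infinitesimal compared to any projection, and the obstruction in \cite[Proposition 2.16]{Ror} is not present.
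\end{example}

\section{The flow of a Bratteli diagram}
\label{sec:flow}

\noindent From now on, $n\ge3$ is fixed, smooth means $C^\infty$, and an \emph{orbit} of a vector field is a maximal integral curve. In a flow box, an invariant Radon measure is the product of a transverse measure and Lebesgue measure in time. Multiplying a nowhere vanishing vector field by a positive function $g$ therefore does not change the cone of invariant Radon measures, up to the isomorphism $\mu\mapsto g^{-1}\mu$.

Put $C=[-2,2]^{n-2}$ and $C_0=[-1,1]^{n-2}$, and let $D$ be a diagram. For each edge $e$ choose a map $J_e\colon C\to C_0$ of the form $x\mapsto\lambda x+c$, with $\lambda>0$, such that edges with the same source have disjoint images. If $e$ is the only edge with its source, then we also allow $J_e=\mathrm{id}_C$. The choice is called \emph{contracting} if this exception is never used. Choose also a linear order on the edges into each vertex.

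We build an $(n-1)$-dimensional manifold $N$, with piecewise smooth boundary, from copies of $C\times[0,1]$, whose faces $C\times\{0\}$ and $C\times\{1\}$ are called the \emph{start} and the \emph{end}. To each vertex $w$ belong two \emph{boxes} $B_w^-$ and $B_w^+$, and some \emph{bands}. If $w$ receives no edges, then a single band runs from the end of $B_w^-$ to the start of $B_w^+$. If the edges into $w$ are $e_1<\dots<e_m$, with sources $v_1,\dots,v_m$, then $m+1$ bands belong to $w$. They run from the end of one box to the start of another as follows:
$$B_w^-\to B_{v_1}^-,\qquad B_{v_i}^+\to B_{v_{i+1}}^-\quad(1\le i<m),\qquad B_{v_m}^+\to B_w^+.$$
The attaching map is the identity of $C$ at $B_w^\pm$, and it is $J_{e_i}$ at $B_{v_i}^\pm$. The attaching cubes are pairwise disjoint, and each box meets only finitely many bands. The unit vector fields in the $[0,1]$-direction combine to a smooth vector field $\partial$ on $N$.

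By induction on the level of $w$, the integral curve of $\partial$ that starts at $(x,0)\in B_w^-$ reaches $(x,1)\in B_w^+$. Call this compact segment $L_w(x)$. It contains, in this order, the segments
\begin{equation}\label{eq:segments}
L_{v_1}(J_{e_1}x),\ \dots,\ L_{v_m}(J_{e_m}x),
\end{equation}
and the rest of it lies in the boxes and bands belonging to $w$. Every point of $N$ lies on some $L_w(x)$. If $x=J_ex'$, for an edge $e$ with $s(e)=w$, then $L_w(x)$ extends at both ends to $L_{r(e)}(x')$. Otherwise it extends at neither end. So an orbit of $\partial$ is either compact, or it is an increasing union of segments indexed by an infinite path in $D$.

For each vertex $v$, set
$$K_v=\bigcap_{k\ge1}\ \bigcup_{e_1\cdots e_k}J_{e_1}\cdots J_{e_k}(C_0),$$
where the union is over the paths of length $k$ from $v$. This is a compact subset of $C_0$, and $K_v=\bigsqcup_{s(e)=v}J_e(K_{r(e)})$. Let $\Lambda\subseteq N$ be the set that meets each box and each band belonging to $v$ in $K_v\times[0,1]$. It is closed, it lies in the interior of $N$, and $\partial$ generates a flow on it.

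\begin{lemma}\label{lm:measures}
If $\mu$ is an invariant Radon measure on $\Lambda$, then $h_\mu(v)=\mu(B_v^-)$ defines an element of $T(D)$, and $h_\mu=0$ only if $\mu=0$. If the choice of the maps $J_e$ is contracting, then $\dim\Lambda\le1$, and $\mu\mapsto h_\mu$ is an isomorphism onto $T(D)$ from the cone of invariant Radon measures on $\Lambda$ with the vague topology.
\end{lemma}

\begin{proof}
On each box and band, $\mu$ is the product of a finite transverse measure with Lebesgue measure, and invariance means that the transverse measures match under the attaching maps. By induction on the level, this holds if and only if all boxes and bands belonging to $v$ carry the same measure $\nu_v$ on $K_v$, and
\begin{equation}\label{eq:nu}
\nu_v=\sum_{s(e)=v}(J_e)_*\nu_{r(e)},\qquad v\in V.
\end{equation}
Taking total masses proves the first claim.

In the contracting case each $J_e$ has ratio at most $1/2$. Hence $K_v$ is homeomorphic to the zero-dimensional space of infinite paths from $v$, and $\dim\Lambda\le1$. Now \eqref{eq:nu} says that $\nu_v$ gives mass $h_\mu(w)$ to the cylinder set of each path from $v$ to $w$. Each $h\in T(D)$ defines a unique family of measures in this way. Finally, vague convergence on $\Lambda$ amounts to weak$^*$ convergence of each $\nu_v$, that is, to convergence on cylinder sets.
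\end{proof}

\noindent Choose a smooth function $\rho\colon N\to[0,1]$ that vanishes near the boundary and has $\rho^{-1}(1)=\Lambda$. The vector field $\eta=\rho\,\partial$ is complete, since the boxes and bands form a locally finite family and it takes time at least $1$ to cross each of them.

For the diagram $D_\emptyset$ we fix the following choices, and we denote the resulting objects by $N_\emptyset$, $\Lambda_\emptyset$ and $\eta_\emptyset$. We take $J_e=\mathrm{id}_C$ for the edges from $b_{0,k}$ to $b_{0,k+1}$. For $i<k$ there are three edges into $b_{i,k+1}$, and we put the one from $b_{i,k}$ \emph{between} the two from $b_{i+1,k}$.

\begin{lemma}\label{lm:empty}
The set $\Lambda_\emptyset$ contains a non-empty open subset of a box, and it carries no non-zero invariant Radon measure. Every forward and every backward half-orbit of $\eta_\emptyset$ has a limit point in $N_\emptyset$.
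\end{lemma}

\begin{proof}
We have $K_{b_{0,0}}=C_0$, which gives the first claim. The second follows from Lemmas~\ref{lm:DF} and~\ref{lm:measures}.

A half-orbit of $\eta_\emptyset$ either lies in a compact segment, or it runs through an entire half of a non-compact orbit of $\partial$. Along an infinite path in $D_\emptyset$ the first index of $b_{i,k}$ never increases, so it is eventually constant. A non-compact orbit of $\partial$ is thus an increasing union of segments $L_k=L_{b_{i,k}}(x_k)$, with $i$ fixed. For large $k$, our choice of order and \eqref{eq:segments} show that each of the two components of $L_{k+1}\setminus L_k$ contains a segment of the form $L_{b_{i+1,k}}(x)$. There is a path from $b_{i+1,i+1}$ to $b_{i+1,k}$, so this segment meets the box $B^-_{b_{i+1,i+1}}$. Both halves of the orbit therefore return to this compact box infinitely often.
\end{proof}

\noindent We return to a general diagram and apply the mirror construction from \cite{Wil,Sch}. Let $\beta\colon[-2,2]\to[0,1]$ be a smooth even function that vanishes near $\pm2$ and has $\beta^{-1}(1)=\{-1,1\}$. The \emph{plug} of $D$ is the manifold $N\times[-2,2]$, with last coordinate $t$, together with the vector field
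\begin{equation}\label{eq:theta}
\theta=\big(1-\rho\,\beta(t)\big)\,\partial_t-t\beta(t)\,\eta.
\end{equation}
It equals $\partial_t$ near the boundary, and $t$ is non-decreasing along its orbits. The coefficient of $\partial_t$ vanishes only on the invariant sets $\Lambda\times\{\mp1\}$, where $\theta=\pm\partial$. In particular, $\theta$ has no zeros.

\begin{lemma}\label{lm:plug}
The plug has the following properties:
\begin{enumerate}
\item The forward orbit of $(y,-2)$ either stays in the plug forever, or it leaves at $(y,2)$. The backward orbit of $(y,2)$ either stays forever, or it leaves at $(y,-2)$. Both stay forever if $y\in\Lambda$.
\item Along a half-orbit that stays in the plug, $t$ converges to $-1$ or to $1$, and the $N$-coordinate eventually runs through a forward or backward half-orbit of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eta$ is complete, an integral curve can terminate only at $t=\pm2$.

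(i). The reflection $t\mapsto-t$ takes $\theta$ to $-\theta$, so an orbit that meets $N\times\{0\}$ is symmetric. This gives the two alternatives. An orbit in the invariant set $\Lambda\times[-2,2]$ cannot cross the invariant sets $\Lambda\times\{\pm1\}$.

(ii). The function $t$ is monotone and bounded, and its derivative is at least $1-\beta(t)$. So $\beta=1$ at the limit, and the coefficient of $\eta$ in \eqref{eq:theta} tends to $1$ or $-1$.
\end{proof}

\noindent The plug is not compact, but it fits into a neighborhood of a ray. Put $H=[0,\infty)\times[-1,1]^{n-2}$, and call the last direction in $H\times[-1,1]$ vertical.

\begin{lemma}\label{lm:model}
There is a proper smooth embedding $j\colon N\times[-2,2]\to H\times[-1,1]$, with image in the interior, that takes $\partial_t$ to an upward vertical vector field. For the plug of $D_\emptyset$, and for any compact set $\Delta\subseteq\intr H$, one can arrange that each vertical segment over $\Delta$ meets $j(\Lambda_\emptyset\times[-2,2])$.
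\end{lemma}

\begin{proof}
Enumerate the boxes, and place the $i$th one as a small box in $H\times\{0\}$ centered at $(i,0,\dots,0)$, all with the same orientation. For each band choose an arc in the interior of $H\times[-1,1]$ that joins the centers of its two attaching cubes, continues the direction of $\partial$ at both ends, and otherwise misses the boxes. An arc between the boxes numbered $i$ and $i'$ is kept in the region where the first coordinate exceeds $\min\{i,i'\}-1$. The arcs then form a locally finite family. As $n\ge3$, general position makes them embedded, pairwise disjoint, and nowhere vertical.

Each arc projects to an immersed arc in $H$. The boxes determine normal frames in $H$ at its two ends. These have the same orientation, so they extend to a normal frame along the arc. Use this frame to thicken the arc horizontally to a thin band, which widens to the attaching cubes in short horizontal collars of the boxes. This gives a proper embedding $\iota$ of $N$ transverse to the vertical direction. Put $j(y,t)=\iota(y)+(0,\delta(y)t)$, where $\delta$ is a sufficiently small positive smooth function on $N$.

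For $D_\emptyset$, the set $\iota(\Lambda_\emptyset)$ contains $O\times\{0\}$, for some non-empty open set $O\subseteq\intr H$, by Lemma~\ref{lm:empty}. As $\intr H\cong\R^{n-1}$, there is a compactly supported diffeomorphism $\psi$ of $\intr H$ with $\Delta\subseteq\psi(O)$. Replace $j$ by $(\psi\times\mathrm{id})\circ j$.
\end{proof}

\section{Invariant Radon measures on open manifolds}
\label{sec:manifolds}

\noindent In this section, $M$ is a connected, non-compact, second countable smooth manifold without boundary, of dimension $n\ge3$. Such a manifold has a nowhere vanishing vector field. Any such field becomes complete when it is normalized with respect to a complete Riemannian metric.

Let $\xi$ be a nowhere vanishing vector field on $M$. By a \emph{disk} we mean a smoothly embedded closed $(n-1)$-disk transverse to $\xi$. A \emph{long flow box} is a proper smooth embedding $H\times[-1,1]\to M$ that takes the upward vertical field to a positive multiple of $\xi$. By Lemma~\ref{lm:model}, a long flow box contains a properly embedded copy of any plug, on which $\xi=g\,\partial_t$, for a positive function $g$. To \emph{insert} the plug is to replace $g\,\partial_t$ by $g\,\theta$. The result is again a smooth nowhere vanishing vector field on $M$.

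\begin{lemma}\label{lm:boxes}
Let $\xi$ be a nowhere vanishing vector field on $M$, let $X\subseteq M$ be closed with $\dim X\le1$, and let $U$ be an open set containing $X$. Then there are a closed set $P\subseteq M\setminus X$, long flow boxes $\kappa_i$, and disks $\Delta_i\subseteq\kappa_i(\intr H\times\{0\})$ such that:
\begin{enumerate}
\item the images of the $\kappa_i$ form a locally finite family of pairwise disjoint subsets of $P$;
\item each point of $M\setminus U$ is joined to some $\Delta_i$ by an orbit segment of $\xi$ contained in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose the disks. Take a locally finite family of compact flow boxes $Q_k\cong[-2,2]^{n-1}\times[-1,1]$, disjoint from $X$, whose middle parts $[-1,1]^{n-1}\times[-1,1]$ cover $M\setminus U$. Suppose that finitely many disjoint disks have been chosen in $Q_1,\dots,Q_{k-1}$. By transversality, each vertical segment of $Q_k$ meets them in a finite set. Each vertical segment of the middle part therefore passes through the center of a small horizontal disk in $Q_k$ that misses the earlier disks. Finitely many of these small disks meet all such segments, and a slight change of heights makes them disjoint. Continuing, we get a locally finite family of disjoint disks $\Delta_i$ such that each point of $M\setminus U$ is joined to one of them inside $Q=\bigcup_kQ_k$.

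Enlarge each $\Delta_i$ slightly to a disk $\Delta_i'$. Choose open balls $O_i\supseteq\Delta_i'$ whose closures are compact, pairwise disjoint, disjoint from $X$, and form a locally finite family. The manifold $M$ is exhausted by compact sets whose complements have no relatively compact components. If one of these compact sets misses $O_i$, then $\Delta_i'$ can be joined to infinity in its complement. So there is a locally finite family of proper rays $\gamma_i$, where $\gamma_i$ starts at the boundary of $\Delta_i'$ as the continuation of a radius.

We make three adjustments, each of which preserves properness and local finiteness. First, a closed set of dimension at most $n-2$ is nowhere dense and separates no connected open subset of $M$, \cite[Chapter IV]{HW}, so the rays can be pushed off $X$. Second, $O_k\setminus\Delta_k'$ is connected, so by detours inside the balls $O_k$ the rays can be made to miss all the disks, except at their initial points. Third, since $n\ge3$, general position makes the rays smooth, embedded, pairwise disjoint, and nowhere tangent to $\xi$.

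Along $\gamma_i$, choose a subbundle of $TM$ complementary to the span of $\gamma_i'$ and $\xi$, equal at the initial point to the tangent space of the boundary of $\Delta_i'$. Thicken $\gamma_i$ in these directions to a thin band. The union of this band and $\Delta_i'$ is, after adjusting corners, a properly embedded copy of $H$ that is transverse to $\xi$ and has $\Delta_i$ in its interior. Thicken it along the orbits of $\xi$ to get $\kappa_i$. If all thickenings are thin enough, then the images are disjoint, locally finite, and miss $X$. Let $P$ be the union of $Q$ and these images.
\end{proof}

\noindent The next proposition removes all invariant measures outside an isolated invariant set. For use in Theorem~\ref{thm:nonborel}, we allow the vector field to be changed near that set afterwards.

\begin{proposition}\label{prop:kill}
Let $\xi$, $X$, $U$ and $P$ be as in Lemma~\ref{lm:boxes}. There is a smooth vector field $\pi$, supported in $P$, with the following property.

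Let $\xi'$ be a nowhere vanishing vector field that agrees with $\xi$ on $P$. Let $X'$ be the union of the orbits of $\xi'$ that are contained in $U$, and suppose that $X'\subseteq X$. Then $\zeta=\xi'+\pi$ vanishes nowhere, and every Radon measure that is invariant under the flow of a complete positive multiple of $\zeta$ is concentrated on $X'$.
\end{proposition}

\begin{proof}
Insert a copy $R_i\cong N_\emptyset\times[-2,2]$ of the plug of $D_\emptyset$ in each long flow box $\kappa_i$. By Lemma~\ref{lm:model} we can do this so that each vertical segment through $\Delta_i$ contains a segment $\{y\}\times[-2,2]$ of $R_i$ with $y\in\Lambda_\emptyset$. Let $\xi+\pi$ be the resulting vector field. Then $\zeta$ is a positive multiple of $\theta$ on each $R_i$, and it equals $\xi'$ elsewhere, so it has no zeros. Call an orbit of $\zeta$ \emph{trapped} if one of its half-orbits is contained in some $R_i$.

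We first show that an orbit $\Gamma$ of $\zeta$ that is not trapped lies in $X'$. Since $\Gamma$ is connected and lies in no single $R_i$, it contains a point $p$ outside all of them. Let $\Gamma'$ be the $\xi'$-orbit of $p$. If $\Gamma'\subseteq U$, then $\Gamma'\subseteq X'$, which misses $P$, and so $\Gamma=\Gamma'$.

Otherwise $\Gamma'$ meets some $\Delta_i$, by Lemma~\ref{lm:boxes} (ii). It therefore contains a segment $\{y\}\times[-2,2]$ of $R_i$ with $y\in\Lambda_\emptyset$. Suppose that this segment comes after $p$; the other case is symmetric. The compact arc of $\Gamma'$ from $p$ to $(y,-2)$ crosses the plugs finitely many times. As $\Gamma$ is not trapped, Lemma~\ref{lm:plug} (i) shows that $\Gamma$ rejoins $\Gamma'$ after each crossing. So $\Gamma$ reaches $(y,-2)$. By the same lemma it is then trapped, a contradiction.

Now let $\varphi$ be the flow of a complete positive multiple of $\zeta$, and let $\mu$ be an invariant Radon measure. We must show that the trapped orbits form a null set. By symmetry, it suffices to consider those with a forward half-orbit in a given $R_i$. The closed invariant subset $\Lambda_\emptyset\times\{-1,1\}$ of $R_i$ is null by Lemma~\ref{lm:empty}. Along any other forward half-orbit in $R_i$ the function $t$ is strictly increasing. Such a half-orbit therefore meets one of the closed sets
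$$S_q=\{x\in N_\emptyset\times\{q\}:\varphi_s(x)\in R_i\text{ for all }s\ge0\},$$
where $q\in(-2,2)$ is rational and $q\ne\pm1$.

Fix $q$. No point of $S_q$ returns to $S_q$, so the Borel set $Y=\bigcup_{0\le s<1}\varphi_s(S_q)$ has pairwise disjoint translates $\varphi_k(Y)$, $k\in\Z$. For each compact set $K\subseteq M$ we get
$$\int_Y\sum_{k\in\Z}1_K(\varphi_k(x))\,d\mu(x)=\sum_{k\in\Z}\mu\big(K\cap\varphi_k(Y)\big)\le\mu(K)<\infty.$$
Letting $K$ run through an exhaustion of $M$, we see that $\varphi_k(x)\to\infty$, as $k\to\infty$, for almost all $x\in Y$. For such $x$, also $\varphi_s(x)\to\infty$ as $s\to\infty$. But the forward orbit of every $x\in Y$ has a limit point, by Lemma~\ref{lm:plug} (ii) and Lemma~\ref{lm:empty}. Hence $\mu(Y)=0$, and the union $\bigcup_k\varphi_k(Y)$ of the orbits through $S_q$ is null. There are only countably many $i$ and $q$, so the proof is complete.
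\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a connected non-compact smooth manifold of dimension at least three, and let $\cA$ be an AF-algebra. Then there is a complete nowhere vanishing smooth vector field on $M$ whose cone of invariant Radon measures, with the vague topology, is isomorphic to $\Tl(\cA)$.
\end{theorem}

\begin{proof}
Let $D$ be a diagram for $\cA$, and form $N$ and $\Lambda$ from a contracting choice of the maps $J_e$. Take a nowhere vanishing vector field on $M$. It has a long flow box, by Lemma~\ref{lm:boxes} with $X=U=\emptyset$. Insert the plug of $D$ there, call the new vector field $\xi$, and regard $N\times[-2,2]$ as a closed subset of $M$. Set
$$X=\Lambda\times\{-1\},\qquad U=\intr N\times(-2,0).$$
Then $X$ is closed and invariant, and $\dim X\le1$. Along an orbit contained in $U$, the monotone function $t$ tends to $-1$ in both directions, by Lemma~\ref{lm:plug} (ii). So $t$ is constant, and the orbit lies in $X$.

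Apply Proposition~\ref{prop:kill} with $\xi'=\xi$, and normalize $\zeta$ to make it complete. Its invariant Radon measures are precisely the invariant Radon measures on the closed set $X$. On $X$, the field $\zeta$ is a positive multiple of $\partial$. By Lemma~\ref{lm:measures}, these measures form a cone isomorphic to $T(D)\cong\Tl(\cA)$.
\end{proof}

\noindent Every metrizable Choquet simplex is the tracial state space of a unital AF-algebra, \cite{Bla}, so we obtain:

\begin{corollary}
Every metrizable Choquet simplex is a base of the cone of invariant Radon measures of a smooth flow on $M$.
\end{corollary}

\noindent To pass from flows to diffeomorphisms and to \Cs s we make two observations. First, a flow $\varphi$ preserves a non-zero Radon measure if and only if $\varphi_1$ does, since a $\varphi_1$-invariant measure $\mu$ can be replaced by $\int_0^1(\varphi_s)_*\mu\,ds$. Second, a homeomorphism $f$ of $M$ preserves a non-zero Radon measure if and only if $\Tl(C_0(M)\rtimes_f\Z)\ne\{0\}$. One direction is \cite[Lemma 2.14]{Ror}. For the other, restrict the trace to $C_c(M)$, which lies in the Pedersen ideal of the crossed product and generates it.

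\begin{corollary}\label{cor:KB}
Every connected non-compact smooth manifold $M$ of dimension at least three has a smooth flow $\varphi$ such that neither $\varphi$ nor the diffeomorphism $f=\varphi_1$ preserves a non-zero Radon measure. Neither of them has a minimal set, and $C_0(M)\rtimes_f\Z$ has no non-zero densely defined lower semi-continuous trace.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\cA_\emptyset$. Only the claim about minimal sets remains. The action of $f$ on a minimal set of $\varphi$ or of $f$ is co-compact. As $\Z$ is supramenable, this closed set would carry a non-zero invariant Radon measure, by \cite[Theorem 1.1]{KMR}.
\end{proof}

\begin{remark}
For Euclidean spaces the bound on the dimension is sharp. Let $f$ be a homeomorphism of $\R$ or of $\R^2$. If $f^2$ has a fixed point, then $f$ has a finite orbit. If not, then every orbit is closed and discrete; in the plane this is Brouwer's theorem on orientation preserving homeomorphisms without fixed points. In both cases, counting measure on an orbit is an invariant Radon measure.
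\end{remark}

\noindent We finish with the smooth counterpart of Theorem~\ref{thm:AF}. Let $\mathrm{Diff}(M)$ be the Polish group of diffeomorphisms of $M$, with the topology of $C^\infty$-convergence on compact sets.

\begin{theorem}\label{thm:nonborel}
Let $M$ be a connected non-compact smooth manifold of dimension at least three. The set of $f\in\mathrm{Diff}(M)$ that preserve a non-zero Radon measure, or, equivalently, for which $\Tl(C_0(M)\rtimes_f\Z)\ne\{0\}$, is complete analytic.
\end{theorem}

\begin{proof}
The Radon measures on $M$ form a Polish space, and the pairs $(f,\mu)$ with $f_*\mu=\mu\ne0$ form a Borel set. So the set in question is analytic.

Let $\xi$, $X$ and $U$ be as in the proof of Theorem~\ref{thm:main}, for the diagram $D_\Omega$, and let $P$ and $\pi$ be as in Proposition~\ref{prop:kill}. For each word $u$, choose a smooth function $\sigma_u\ge0$ with compact support in $\big(\intr B_u^-\times(-2,0)\big)\setminus P$, which is positive on the compact subset $K_u\times\{\frac12\}\times\{-1\}$ of $X$. For $F\in K(\Omega)$, set
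$$\xi_F=\xi+\sum_{u\notin D_F}\sigma_u\,\partial_t .$$
The sum is locally finite, and each condition $u\notin D_F$ defines a closed and open subset of $K(\Omega)$. So $\xi_F$ depends continuously on $F$. It vanishes nowhere, and it agrees with $\xi$ on $P$.

We have only increased the coefficient of $\partial_t$. As in the proof of Theorem~\ref{thm:main}, $t$ is therefore constant along each orbit of $\xi_F$ contained in $U$. The union $X_F$ of these orbits thus consists of the orbits of $\xi$ in $X$ that avoid the boxes $B_u^-$ with $u\notin D_F$. By Lemma~\ref{lm:measures}, the invariant Radon measures on $X_F$ correspond to the elements of $T(D_\Omega)$ that vanish at these words, that is, to $T(D_F)$.

Normalize $\xi_F+\pi$ with respect to a fixed complete Riemannian metric, and let $f_F$ be the time-one map of the resulting flow. By the continuous dependence of solutions of differential equations on the data, $F\mapsto f_F$ is a continuous map $K(\Omega)\to\mathrm{Diff}(M)$. By Proposition~\ref{prop:kill} and Lemma~\ref{lm:DF}, $f_F$ preserves a non-zero Radon measure if and only if $F\cap W\ne\emptyset$. Hurewicz's theorem completes the proof.
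\end{proof}

\end{document}
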